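\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\clf}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\title{Strong existence and pathwise uniqueness in infinite\\ Brownian particle systems via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the wellposedness theorems of Banerjee, Budhiraja and Rudzis for infinitely many competing Brownian particles whose collision local times are split in proportions $p$ and $1-p$. The differences between the local times of two solutions obey a discrete maximum principle. This alone yields one of the three uniqueness theorems. The other two need, in addition, a union bound over lattice paths and a law of large numbers. The proof also weakens the hypotheses. For $p>1/2$, existence and uniqueness hold from every initial configuration, within an exponential growth class for the local times. For $p<1/2$, a solution exists if and only if the initial positions satisfy $x_M/\sqrt M\to\infty$.
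\end{abstract}

\section{Introduction}

This article concerns ordered particles $X_1\le X_2\le\cdots$ on the real line that evolve according to
\begin{equation}\label{eq:sde}
X_j(t)=x_j+g_jt+B_j(t)+pL_{j-1}(t)-qL_j(t),\qquad t\ge0,\quad j\in\NN.
\end{equation}
The $B_j$ are independent standard Brownian motions, the drifts $g_j$ are bounded, and $q=1-p$. The process $L_j$, often written $L_{(j,j+1)}$, is the collision local time of particles $j$ and $j+1$, and $L_0\equiv0$. Banerjee, Budhiraja and Rudzis \cite{BBR} proved that this system is wellposed under suitable growth conditions. Our purpose is to give a short proof of their results.

\subsection{Background}

For $p=1/2$, equation \eqref{eq:sde} describes the order statistics of a rank-based diffusion \cite{PP}. The asymmetric equation is studied for its connections with exclusion processes and the KPZ universality class \cite{KPS,SS,WFS}. With finitely many particles, wellposedness follows from the theorem of Harrison and Reiman \cite{HR} on reflection in an orthant; see \cite{KPS}. Infinite systems were constructed by Sarantsev \cite{Sar} for $p\ge1/2$, as limits of finite ones, and by Weiss, Ferrari and Spohn \cite{WFS} for $p=0$.

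Pathwise uniqueness, and existence for $0<p<1/2$, were first obtained in \cite{BBR}. The same method was later applied to two-sided systems in \cite{BBR2}. The Harrison--Reiman contraction argument has also been extended to infinite dimensions, for reflection operators of spectral radius less than one \cite{CPW}.

\subsection{Goals and challenges}

The difficulty is to exclude an influence that arrives from infinity in finite time. In \cite{BBR} this is done by showing that every chain of collisions ending at a given particle is finite. That proof uses comparison theorems for finite systems, several last-passage functionals, deviation bounds for the largest GUE eigenvalue, and the Borell--TIS and Slepian inequalities. The existence proof adds the construction of \cite{WFS} and Girsanov's theorem. We aim to reach the same conclusions directly from the equation. Apart from textbook probability, the only result we quote is the finite-dimensional theorem of \cite{HR}.

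\subsection{Our contributions}

Theorems \ref{thm:u1}, \ref{thm:u2} and \ref{thm:u3} below contain the three uniqueness theorems of \cite{BBR}. In the third, the assumption on the initial configuration is removed. Theorem \ref{thm:ex} contains the existence theorem of \cite{BBR}, with bounded drifts in place of square-summable ones and with weaker assumptions on the initial configuration. For $p<1/2$ it shows that the necessary condition found in \cite{BBR} is also sufficient.

\subsection{Proof techniques}

We compare an arbitrary solution with the $N$-particle system, working with local times instead of positions. The largest discrepancy $d_j$ in the $j$th local time satisfies
\[
d_0=0,\qquad d_j\le p\,d_{j-1}+q\,d_{j+1},\qquad\text{and hence}\qquad d_{j+1}\ge\max(1,p/q)\,d_j.
\]
For $p>q$ a nonzero discrepancy therefore grows exponentially, which proves Theorem \ref{thm:u3}. For every $p$ it cannot die out, and following it backwards in time produces a chain of collisions (Section \ref{sec:prop}). The times along the chain converge, and this forces particle $M$ to visit a level $o(\sqrt M)$. Such visits are ruled out by the hypotheses of Theorem \ref{thm:u2}. For $p<q$ they are ruled out by summing the equation for the gaps over an $M\times M$ grid (Section \ref{sec:ptwise}). Section \ref{sec:bm} contains the Brownian estimates, Section \ref{sec:unique} proves uniqueness, and Section \ref{sec:exist} derives existence from the same lemmas.

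Several ideas are taken from \cite{BBR}: chains of collisions, their control by a last-passage sum on the scale $\sqrt M$, the geometrically weighted sum in \eqref{eq:weighted}, and the intermediate statement \eqref{eq:far}. The inequality for $d_j$ is the coordinatewise form of the contraction estimate in \cite{HR}, and the monotonicity in Lemma \ref{lem:max} is an instance of the comparison results in \cite{Sar2}. The order $\sqrt M$ of Brownian last-passage times goes back to \cite{GW}; we obtain it by a standard path count. What shortens the proof is the use of the inequality for $d_j$ as a growth estimate, the grid argument of Lemma \ref{lem:grid}, and the bound in Lemma \ref{lem:bm}(iv), which removes stopping times and restarts from the uniqueness argument.

\section{Strong existence and pathwise uniqueness}\label{sec:results}

Throughout, $p=1-q\in[0,1)$ and $|\bar g|_\infty:=\sup_j|g_j|<\infty$. As in \cite{BBR}, we leave out $p=1$, where the equation is solved one particle at a time. We work on a filtered probability space, with the null sets included in $\clf_0$. The $B_j$ are adapted, and their increments after time $t$ are jointly independent of $\clf_t$. The initial positions $x_1\le x_2\le\cdots$ are $\clf_0$-measurable. Write $V_j(t)=g_jt+B_j(t)$.

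\begin{definition}\label{def:sol}
Let $N\in\NN\cup\{\infty\}$. A \emph{solution with $N$ particles} is a family of continuous adapted processes $X_j,L_j$, indexed by the integers $1\le j\le N$, such that:
\begin{enumerate}[label=P\arabic*.]
\item $X_j=x_j+V_j+pL_{j-1}-qL_j$, where $L_0\equiv0$, and $L_N\equiv0$ if $N<\infty$.
\item The gaps $Z_j:=X_{j+1}-X_j$, $1\le j<N$, are nonnegative.
\item For $1\le j<N$, $L_j$ is nondecreasing, $L_j(0)=0$, and $\int_0^\infty Z_j\,dL_j=0$.
\end{enumerate}
When the number of particles is not mentioned, it is infinite.
\end{definition}

By P1, the gaps satisfy
\begin{equation}\label{eq:gap}
Z_j=x_{j+1}-x_j+V_{j+1}-V_j+L_j-pL_{j-1}-qL_{j+1}.
\end{equation}

\begin{remark}[Finite systems]
We use \cite[Theorem 1]{HR} in the following form. Let $Q$ be a nonnegative square matrix with zero diagonal and spectral radius less than one, and let $f$ be a continuous path with $f(0)\ge0$. Then there is a unique continuous nondecreasing $L$ with $L(0)=0$ such that $Z=f+(I-Q)L\ge0$ and each $L_j$ increases only when $Z_j=0$. The map $f\mapsto L$ is continuous and nonanticipating.

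For $N<\infty$, equation \eqref{eq:gap} has this form, with $Q$ the transition matrix of a random walk killed on leaving $\{1,\dots,N-1\}$. Hence there is a unique solution with $N$ particles, which we denote by $(X^N,L^N)$.
\end{remark}

Following \cite{Sar}, call a solution $(X,L)$ \emph{approximative} if, almost surely, $L_j^N\to L_j$ locally uniformly for every $j$. By P1 and $q>0$, this is equivalent to the same convergence of every $X_j^N$ to $X_j$. Given the initial positions and the Brownian motions, there is at most one approximative solution. Each of the next three theorems therefore gives pathwise uniqueness in the stated class, and also identifies the solution.

\begin{theorem}\label{thm:u1}
Let $p<1/2$. For any initial configuration, every solution is approximative.
\end{theorem}

\begin{theorem}\label{thm:u2}
Let $p\ge1/2$, and suppose that
\begin{equation}\label{eq:D1}\tag{D.1}
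\liminf_{M\to\infty}x_M/\sqrt M>0\quad\text{a.s.}
\end{equation}
Then a solution is approximative provided that, for every $T<\infty$,
\begin{equation}\label{eq:L1}\tag{L.1}
\limsup_{M\to\infty}\ \sup_{s\le T}\frac{qL_M(s)-pL_{M-1}(s)}{1\vee x_M}\le0\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:u3}
Let $p>1/2$. For any initial configuration, a solution is approximative provided that, for every $T<\infty$,
\begin{equation}\label{eq:L2}\tag{L.2}
\lim_{M\to\infty}(q/p)^ML_M(T)=0\quad\text{a.s.}
\end{equation}
\end{theorem}

The solutions in the following theorem are approximative. In particular they are strong, being adapted to the completed filtration of the initial positions and the Brownian motions.

\begin{theorem}\label{thm:ex}
\begin{enumerate}[label=(\roman*)]
\item For $p<1/2$, a solution exists if and only if $x_M/\sqrt M\to\infty$ a.s.
\item For $p>1/2$ and any initial configuration, there is a solution satisfying \eqref{eq:L2}.
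\item For $p\ge1/2$ and under \eqref{eq:D1}, there is a solution satisfying \eqref{eq:L1}.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{BBR}]
Theorems \ref{thm:u1} and \ref{thm:u2} have the same hypotheses as their counterparts in \cite[Section 2]{BBR}. The counterpart of Theorem \ref{thm:u3} also assumes $\limsup_M x_M/\sqrt M=\infty$.

The existence theorem of \cite{BBR} assumes $\bar g\in\ell^2$. For $p<1/2$ it requires $\sum_k\PP(x_k\le k^\chi)<\infty$ for some $\chi>1/2$, which implies the condition in (i) by the Borel--Cantelli lemma. For $p>1/2$ it requires $\sum_je^{-c(x_j\vee0)^2}<\infty$ for some $c>0$, which is not needed in (ii). Parts (ii) and (iii) also recover the verification of \eqref{eq:L1} and \eqref{eq:L2} for approximative solutions in \cite[Section 7]{BBR}. Existence at $p=1/2$ for certain configurations that violate \eqref{eq:D1} is a separate result of \cite{Sar}, quoted in \cite{BBR}. We neither use nor reprove it.
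\end{remark}

\section{Propagation of collision events}\label{sec:prop}

The arguments in this section and the next are deterministic. They apply to any continuous functions $V_j$ with $V_j(0)=0$.

Given a solution $(X,L)$, let $\sigma_j(t)$ be the last zero of $Z_j$ in $[0,t]$, with $\sigma_j(t)=0$ if there is none. By P3,
\begin{equation}\label{eq:last}
L_j\text{ is constant on }[\sigma_j(t),t],\qquad\text{and}\qquad Z_j(\sigma_j(t))=0\ \text{ if }L_j(t)>0.
\end{equation}

Fix $N\in\NN$, and let $(X,L)$ have more than $N$ particles, possibly infinitely many. For $0\le j\le N$ put
\[
D_j=L_j-L_j^N,\qquad d_j(t)=\max_{s\le t}D_j(s),\qquad \rho=\max(1,p/q).
\]
Note that $0\le d_j(t)\le L_j(t)$. The first lemma is the maximum principle.

\begin{lemma}\label{lem:max}
For $0\le j<N$ and $t\ge0$ we have $d_{j+1}(t)\ge\rho\,d_j(t)$. Moreover, $D_j\ge0$ for all $j\le N$, so $d_j(t)$ is the uniform distance between $L_j$ and $L_j^N$ on $[0,t]$.
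\end{lemma}

The second lemma turns a discrepancy into a chain of collisions. Given $i\le N$ and $T\ge0$, define the nonincreasing sequence
\begin{equation}\label{eq:times}
s_0=\dots=s_{i-1}=T,\qquad s_j=\sigma_j(s_{j-1})\quad(j\ge i).
\end{equation}
It is determined by $i$, $T$ and $X$, and does not depend on $N$.

\begin{lemma}\label{lem:chain}
If $d_i(T)>0$, then
\begin{equation}\label{eq:chain}
X_{N+1}(s_N)\le X_i(T)+\sum_{j=1}^N|V_j(s_{j-1})-V_j(s_j)|.
\end{equation}
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $1\le j<N$. By \eqref{eq:gap},
\[
Z_j-Z_j^N=D_j-pD_{j-1}-qD_{j+1}.
\]
Suppose that $s\le t$ and $D_j(s)>0$, and put $s'=\sigma_j(s)$. By \eqref{eq:last}, $D_j$ is nonincreasing on $[s',s]$ and $Z_j(s')=0\le Z_j^N(s')$. Thus
\[
D_j(s)\le D_j(s')\le pD_{j-1}(s')+qD_{j+1}(s'),
\]
and consequently $d_j(t)\le p\,d_{j-1}(t)+q\,d_{j+1}(t)$.

We have $d_1\ge0=\rho\,d_0$. If $d_j\ge\rho\,d_{j-1}$, then
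\[
q\,d_{j+1}\ge(1-p/\rho)\,d_j=q\rho\,d_j,
\]
because $\rho$ is a root of $q\rho^2-\rho+p=0$. The first assertion follows by induction.

The same argument applies with the two solutions exchanged. Hence the nonnegative numbers $\max_{s\le t}(L_j^N-L_j)(s)$ are nondecreasing in $j\le N$. The last of them is zero because $L_N^N\equiv0$, so all of them are zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Suppose that $i\le j\le N$ and $d_j(s_{j-1})>0$, as is the case for $j=i$. Then $L_j(s_{j-1})>0$. By \eqref{eq:last}, $Z_j(s_j)=0$ and $L_j$ is constant on $[s_j,s_{j-1}]$. Since $L_{j-1}$ is nondecreasing, P1 gives
\begin{equation}\label{eq:step}
X_{j+1}(s_j)=X_j(s_j)\le X_j(s_{j-1})+|V_j(s_{j-1})-V_j(s_j)|.
\end{equation}
Also, $D_j$ is nonincreasing on $[s_j,s_{j-1}]$, so $d_j(s_j)=d_j(s_{j-1})>0$. If $j<N$, Lemma \ref{lem:max} now gives $d_{j+1}(s_j)>0$. By induction, \eqref{eq:step} holds for all $i\le j\le N$. Adding these inequalities proves \eqref{eq:chain}.
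\end{proof}

\section{Pointwise estimates}\label{sec:ptwise}

Write $\osc_J f=\max_Jf-\min_Jf$, and set
\[
\omega_M(T)=\max_{j\le M}\osc_{[0,T]}V_j,\qquad I_M(T)=\min_{s\le T}X_M(s).
\]
We begin with a crude upper bound, needed only for existence.

\begin{lemma}\label{lem:upper}
Every solution, finite or infinite, satisfies $X_j(t)\le x_j+j\,\omega_j(T)$ for $t\le T$.
\end{lemma}

\begin{proof}
For $j=1$ this follows from P1. For the induction step, let $s=\sigma_j(t)$. Since $L_j$ is constant on $[s,t]$, we have $X_{j+1}(t)\le X_{j+1}(s)+\omega_{j+1}(T)$. Finally, $X_{j+1}(s)$ equals either $X_j(s)$ or $x_{j+1}$, and both are at most $x_{j+1}+j\,\omega_j(T)$.
\end{proof}

The next bound keeps the high particles far from the origin when $p<q$. For $0\le u<v$ and $M\in\NN$, let
\begin{equation}\label{eq:grid}
h=(v-u)/M,\qquad t_k=u+kh,\qquad \Delta_kf=f(t_k)-f(t_{k-1}),
\end{equation}
and define
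\[
S_M(u,v)=\sum_{j=1}^M\sum_{k=1}^M(\Delta_kV_j-\Delta_kV_{j+1})^+.
\]

\begin{lemma}\label{lem:grid}
Suppose that $r:=p/q<1$. Then every solution satisfies
\[
I_{M+1}(u)\ge I_1(v)-\omega_{M+1}(v)+\frac{1-r}{3M}\,S_M(u,v).
\]
\end{lemma}

\begin{proof}
After translating all particles by the same constant, we may assume that $I_1(v)=0$. All positions are then nonnegative on $[0,v]$. Choose $s\le u$ with $X_{M+1}(s)=I_{M+1}(u)$, and let $t\in[u,v]$ and $1\le n\le M+1$. Take the increment of P1 over $[s,t]$, multiply by $r^{n-j}$ (with $0^0=1$), and sum over $j\le n$. Since $p=rq$, the local times telescope:
\begin{equation}\label{eq:weighted}
\sum_{j=1}^nr^{n-j}X_j(t)+q\bigl(L_n(t)-L_n(s)\bigr)=\sum_{j=1}^nr^{n-j}\bigl(X_j(s)+V_j(t)-V_j(s)\bigr).
\end{equation}
The right side is at most $R:=(I_{M+1}(u)+\omega_{M+1}(v))/(1-r)$. Each term on the left is nonnegative, and $q>1/2$. Therefore
\[
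X_{M+1}\le R\ \text{ on }[u,v],\qquad L_n(v)-L_n(u)\le2R\ \text{ for }n\le M.
\]
On the other hand, \eqref{eq:gap} and $Z_j(t_k)\ge0$ imply
\[
(\Delta_kV_j-\Delta_kV_{j+1})^+\le Z_j(t_{k-1})+\Delta_kL_j.
\]
Summing over $j$ and $k$ gives
\[
S_M(u,v)\le\sum_{k=1}^M(X_{M+1}-X_1)(t_{k-1})+\sum_{j=1}^M\bigl(L_j(v)-L_j(u)\bigr)\le3MR,
\]
which is the assertion.
\end{proof}

\section{Bounds on Brownian increments}\label{sec:bm}

The following lemma is the only probabilistic input to the uniqueness theorems. Define the last-passage sum
\[
\Gamma_M(u,v)=\max_{v\ge s_0\ge s_1\ge\dots\ge s_M\ge u}\ \sum_{j=1}^M|V_j(s_{j-1})-V_j(s_j)|.
\]

\begin{lemma}\label{lem:bm}
There are a universal constant $C$ and an event of probability one on which the following hold as $M\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\omega_M(T)=o(\sqrt M)$ for every $T$.
\item $M^{-3/2}S_M(u,v)\to\sqrt{(v-u)/\pi}$ for all integers $0\le u<v$.
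\item $\limsup_M\Gamma_M(u,v)/\sqrt M\le C\sqrt{v-u}$ for all real $0\le u<v$.
\item $\sum_{j=1}^M|V_j(s_{j-1})-V_j(s_j)|=o(\sqrt M)$ for every sequence $s_0\ge s_1\ge\dots\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The drifts change $\omega_M$ and $\Gamma_M$ by $O(1)$, and $S_M$ by $O(M)$. In (i)--(iii) we may thus take $V_j=B_j$. We use the notation \eqref{eq:grid}.

(i) It suffices to treat integer $T$. The variables $\osc_{[0,T]}B_j$ are identically distributed with finite second moment, so they are $o(\sqrt j)$ by the Borel--Cantelli lemma.

(ii) Each summand of $S_M$ is the positive part of an $N(0,2h)$ variable, so it has mean $\sqrt{h/\pi}$ and variance at most $2h$. The summand $(j,k)$ is independent of all the others except $(j\pm1,k)$. Hence $M^{-3/2}S_M$ has mean $\sqrt{(v-u)/\pi}$ and variance at most $6(v-u)/M^2$. Chebyshev's inequality and the Borel--Cantelli lemma give the claim.

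(iii) Since $\Gamma_M$ increases with the interval, it suffices to treat rational $u,v$. The variables
\[
\xi_{jk}=h^{-1/2}\osc_{[t_{k-1},t_k]}B_j,\qquad 1\le j,k\le M,
\]
are independent copies of $\osc_{[0,1]}B_1$, and $m:=\EE e^{\xi_{11}}\in[1,\infty)$. Given $s_0\ge\dots\ge s_M$ in $[u,v]$, choose $M\ge k_0\ge\dots\ge k_M\ge1$ with $s_j\in[t_{k_j-1},t_{k_j}]$. Then
\[
\sum_{j=1}^M|B_j(s_{j-1})-B_j(s_j)|\le\sqrt h\,\sum_{j=1}^M\ \sum_{k=k_j}^{k_{j-1}}\xi_{jk}.
\]
The double sum has $M+k_0-k_M\le2M$ distinct terms, and there are $\binom{2M}{M+1}\le4^M$ sequences $(k_j)$. A union bound and the exponential Markov inequality give
\[
\PP\bigl(\Gamma_M(u,v)>CM\sqrt h\bigr)\le(4m^2e^{-C})^M.
\]
This is summable if $e^C>4m^2$. Since $M\sqrt h=\sqrt{M(v-u)}$, the claim follows.

(iv) Let $u=\lim_js_j$ and $\delta>0$. All but finitely many $s_j$ lie in $[u,u+\delta]$, so the sum is at most $\Gamma_M(u,u+\delta)+O(1)$. Apply (iii) and let $\delta\downarrow0$.
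\end{proof}

\section{Proof of Theorems \ref{thm:u1}, \ref{thm:u2}, and \ref{thm:u3}}\label{sec:unique}

Let $(X,L)$ be a solution. We fix a sample point at which the conclusions of Lemma \ref{lem:bm} hold, and at which the hypotheses of the relevant theorem hold for all integers $T$.

\subsection{Proof of Theorems \ref{thm:u1} and \ref{thm:u2}}

We first check that, in both cases,
\begin{equation}\label{eq:G}
\liminf_{M\to\infty}I_M(T)/\sqrt M>0\qquad\text{for every integer }T\ge0.
\end{equation}
In the setting of Theorem \ref{thm:u2}, P1 and \eqref{eq:L1} give $I_M(T)\ge x_M/2-\omega_M(T)$ for large $M$. So \eqref{eq:G} follows from \eqref{eq:D1} and Lemma \ref{lem:bm}(i).

In the setting of Theorem \ref{thm:u1}, Lemma \ref{lem:grid} and Lemma \ref{lem:bm}(i)--(ii) show that the lower limit in \eqref{eq:G} is at least $\frac{1-r}{3}\sqrt{(v-T)/\pi}$ for every integer $v>T$. Letting $v\to\infty$, we find that
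\begin{equation}\label{eq:far}
I_M(T)/\sqrt M\to\infty\qquad\text{when }p<q.
\end{equation}

Now fix $i$ and $T$, and let $(s_j)$ be the infinite sequence \eqref{eq:times}. As $N\to\infty$, the right side of \eqref{eq:chain} is $o(\sqrt N)$ by Lemma \ref{lem:bm}(iv). The left side is at least $I_{N+1}(T)$. By \eqref{eq:G}, the inequality \eqref{eq:chain} is false for all large $N$. Lemmas \ref{lem:max} and \ref{lem:chain} then show that $L_i=L_i^N$ on $[0,T]$ for all large $N$. Thus the solution is approximative. \qed

\subsection{Proof of Theorem \ref{thm:u3}}

Here $\rho=p/q$. By Lemma \ref{lem:max} and \eqref{eq:L2},
\[
\max_{[0,T]}|L_i-L_i^N|=d_i(T)\le(q/p)^{N-i}d_N(T)\le(q/p)^{N-i}L_N(T)\longrightarrow0
\]
as $N\to\infty$. \qed

\begin{remark}
These proofs do not use adaptedness, and the event in Lemma \ref{lem:bm} does not depend on the initial configuration. Uniqueness therefore holds path by path. Theorem \ref{thm:u3} holds for arbitrary continuous driving functions.
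\end{remark}

\section{Approximative solutions and proof of Theorem \ref{thm:ex}}\label{sec:exist}

We now apply the lemmas of Section \ref{sec:prop} with $(X,L)=(X^{N+1},L^{N+1})$, working on the event of Lemma \ref{lem:bm}. The top particle of this system satisfies
\begin{equation}\label{eq:top}
X_{N+1}^{N+1}=x_{N+1}+V_{N+1}+pL_N^{N+1}.
\end{equation}

\begin{lemma}\label{lem:stab}
Suppose that $\liminf_Mx_M/\sqrt M>C\sqrt T$. Then, for each $i$, the restriction of $L_i^N$ to $[0,T]$ is the same for all large $N$. The limits form a solution on $[0,T]$.
\end{lemma}

\begin{proof}
If $L_i^{N+1}$ and $L_i^N$ differ on $[0,T]$, then \eqref{eq:top} and Lemmas \ref{lem:chain} and \ref{lem:upper} give
\[
x_{N+1}-\omega_{N+1}(T)\le x_i+i\,\omega_i(T)+\Gamma_N(0,T).
\]
By Lemma \ref{lem:bm}(i) and (iii), this is false for large $N$. For each $j$, properties P1--P3 involve only $L_{j-1},L_j,L_{j+1}$, so they pass to the limit, as does adaptedness.
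\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)]
If $x_M/\sqrt M\to\infty$, then Lemma \ref{lem:stab} applies for every $T$. The converse is \eqref{eq:far} with $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(ii)]
By \eqref{eq:top} and Lemma \ref{lem:upper}, $pL_N^{N+1}(T)\le(N+2)\,\omega_{N+1}(T)$. Since $\rho>1$, Lemma \ref{lem:bm}(i) shows that $b_N:=\rho^{-N}L_N^{N+1}(T)$ is summable. By Lemma \ref{lem:max},
\[
\max_{[0,T]}|L_j^{N+1}-L_j^N|\le\rho^jb_N\qquad(N\ge j).
\]
Hence $L_j^N$ converges locally uniformly to a continuous, nondecreasing, adapted process $L_j$. As $L_j^j\equiv0$, we have $\rho^{-j}L_j(T)\le\sum_{N\ge j}b_N\to0$, which is \eqref{eq:L2}.

Properties P1 and P2 pass to the limit. If $Z_j>0$ on a compact interval, then $Z_j^N>0$ there for large $N$. So $L_j^N$, and hence $L_j$, is constant on that interval. This proves P3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(iii)]
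We show that the finite systems converge almost surely to a solution satisfying \eqref{eq:L1}. By conditioning on $\clf_0$, we may take the $x_j$ to be deterministic. Choose $\delta>0$ with $C\sqrt\delta<\liminf_Mx_M/\sqrt M$. Lemma \ref{lem:stab} provides a solution on $[0,\delta]$.

For $M\le N$, put $H=\sum_{j=M}^Ne^{-X_j^N}$. By P3, the local time terms in It\^o's formula for $H$ add up to
\[
-p\,e^{-X_M^N}dL_{M-1}^N+(q-p)\sum_{j=M}^{N-1}e^{-X_j^N}dL_j^N\le0.
\]
Thus $e^{-\kappa t}H(t)$ is a nonnegative supermartingale, where $\kappa=\frac12+|\bar g|_\infty$. For $\varepsilon\in(0,1)$, the maximal inequality gives
\[
\PP\Bigl(\min_{t\le\delta}X_M^N(t)<(1-\varepsilon)x_M\Bigr)\le e^{\kappa\delta+(1-\varepsilon)x_M}H(0)\le e^{\kappa\delta}\sum_{j\ge M}e^{-\varepsilon x_j}.
\]
By Fatou's lemma, the same bound holds for $X_M$. It is summable in $M$ by \eqref{eq:D1}, so $\liminf_MI_M(\delta)/x_M\ge1$ a.s.

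In particular, $\liminf_MX_M(\delta)/\sqrt M>C\sqrt\delta$. Since $X(\delta)$ is independent of the later Brownian increments, we can repeat the construction on $[\delta,2\delta]$, $[2\delta,3\delta]$, and so on, with the same $\delta$. This gives a solution on $[0,\infty)$ with $\liminf_MI_M(T)/x_M\ge1$ for every $T$. On $[0,T]$,
\[
qL_M-pL_{M-1}=x_M+V_M-X_M\le x_M-I_M(T)+\omega_M(T),
\]
and $\omega_M(T)=o(x_M)$. Hence \eqref{eq:L1} holds. By Theorem \ref{thm:u2}, this solution is the limit of the finite systems.
\end{proof}

\end{document}
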